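# Subnormal Toeplitz Operators and Ellipses: An Answer to a Question of Cowen

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we determine the functions $f\in H^\infty$ for which the Toeplitz operator $T_{f+\kappa\bar f}$ is subnormal for some $\kappa$ with $0<|\kappa|<1$. Apart from constants, they are the conformal maps onto noncircular ellipses, composed with inner functions. This answers a question of C. Cowen, and no boundary regularity is assumed. We first show that $\bar f$ is quadratic over the field of functions of bounded type. We then use a matrix interpolation problem to attach to $f$ an infinite chain of conjugates. Finally, we prove a Liouville theorem for such chains and derive from it the equation of the ellipse.

## 1. Introduction

Halmos's Problem 5 [Hal] asked whether a subnormal Toeplitz operator on $H^2$ must be normal or analytic. M.B. Abrahamse [Ab] proved that it must if the symbol is of bounded type. C. Cowen and J. Long [CoL] showed that in general it need not. For $0<\alpha<1$, let $\psi_\alpha$ be a conformal map of the unit disk $\mathbb D$ onto the interior of the ellipse with vertices $\pm i(1+\alpha)$ and $\pm(1-\alpha)$. Their example has symbol $\psi_\alpha+\alpha\bar\psi_\alpha$. Cowen [Co2] went on to find all $\kappa$ for which $\psi_\alpha+\kappa\bar\psi_\alpha$ gives a subnormal operator, and in his survey [Co3] he raised the following question.

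**Problem 1.1.** For which $f\in H^\infty$ is there $\kappa$, $0<\kappa<1$, such that $T_{f+\kappa\bar f}$ is subnormal?

T. Itô and T.K. Wong [IW] had excluded polynomials in an inner function, and Abrahamse's Theorem excludes every nonconstant $f$ with $\bar f$ of bounded type. R. Curto, S.H. Lee and W.Y. Lee [CLL] found in Cowen's family a 2-hyponormal operator that is not subnormal. For recent work around Halmos's problem see [ACHLP]. To our knowledge, nothing further was known about which $f$ can occur. We show that the ellipse is the only source of examples.

**Theorem 1.2.** *Let $f\in H^\infty$ be nonconstant and let $0<|\kappa|<1$. Then $T_{f+\kappa\bar f}$ is subnormal if and only if*
$$f=a\,\psi_\alpha\circ\vartheta+b\qquad(a\ne0,\ 0<\alpha<1,\ \vartheta\text{ inner and nonconstant})\tag{1.1}$$
*and $\kappa':=\kappa\bar a/a$ satisfies $\left|\frac{\kappa'-\alpha}{1-\alpha\kappa'}\right|\in\{0,\alpha,\alpha^2,\dots\}$.*

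The largest of these circles has the segment $[0,2\alpha/(1+\alpha^2)]$ as a diameter. Hence the answer to Problem 1.1 is as follows.

**Corollary 1.3.** *A nonconstant $f$ has the property in Problem 1.1 if and only if it has the form (1.1) with $\operatorname{Re}a^2>0$. This means that the major axis of the ellipse makes an angle less than $\pi/4$ with the imaginary axis.*

Sufficiency and the list of values of $\kappa$ are due to Cowen. What we prove is the necessity of (1.1).

Part of our argument resembles the method by which R. Curto, I.S. Hwang and W.Y. Lee [CHL] extend Abrahamse's Theorem to matrix symbols of bounded type. They express positivity through a contractive analytic matrix function $K$, find vectors whose norm $K$ must preserve, and iterate. Our symbols are not of bounded type, but they lie in a quadratic extension of that class. The conjugation of this extension turns each vector whose norm is preserved into a new interpolation condition on $K$, and this drives the iteration.

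In Section 3 we construct the extension (cf. Lemma 3.1) and define the chain of conjugates of $f$. Section 4 contains the Liouville theorem, and Section 5 the interpolation problem. In Section 6 we show that the chain never breaks off (cf. Theorem 6.4). Section 7 completes the proof, and Section 8 lists some open questions.

## 2. Preliminaries

Let $P$ be the projection of $L^2(\mathbb T)$ onto $H^2$, let $H^2_-:=L^2\ominus H^2$, and let $k_w(z):=(1-\bar wz)^{-1}$. For $\phi\in L^\infty$ and $h\in H^2$ put $T_\phi h:=P(\phi h)$ and $H_\phi h:=(I-P)(\phi h)$, so that
$$[T_\phi^*,T_\phi]=H_{\bar\phi}^*H_{\bar\phi}-H_\phi^*H_\phi .$$
We write $\mathcal N$ for the field of functions of bounded type, that is, quotients of $H^\infty$ functions, viewed on $\mathbb T$. For a function, $\|\cdot\|$ is the norm of $L^\infty(\mathbb T)$. We use four known theorems.

**Abrahamse's Theorem** ([Ab]). *If $\phi\in\mathcal N\cap L^\infty$ and $T_\phi$ is subnormal, then $T_\phi$ is normal or analytic.*

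**Cowen's Theorem** ([Co4], [NT]). *$T_\phi$ is hyponormal if and only if $\phi-k\bar\phi\in H^\infty$ for some $k\in H^\infty$ with $\|k\|\le1$.*

**The Ellipse Theorem** ([CoL], [Co2]). *For $|\kappa|<1$, the operator $T_{\psi_\alpha+\kappa\bar\psi_\alpha}$ is subnormal if and only if $\left|\frac{\kappa-\alpha}{1-\alpha\kappa}\right|\in\{0,\alpha,\alpha^2,\dots\}$.*

**Leech's Theorem** (cf. [AM]). *Let $\Psi,\Phi$ be analytic matrix functions on $\mathbb D$. If $(\Psi(z)\Psi(w)^*-\Phi(z)\Phi(w)^*)/(1-z\bar w)$ is a positive kernel, then $\Phi=\Psi K$ for a contractive analytic matrix function $K$.*

We call $f$ *elliptic* if it has the form (1.1). For nonconstant inner $\vartheta$, the operator $T_{\phi\circ\vartheta}$ is unitarily equivalent to a direct sum of copies of $T_\phi$ [Co1]. So Theorem 1.2 will follow from the Ellipse Theorem once we show that subnormality forces $f$ to be elliptic. After rotating and translating $f$, we assume from now on that
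$$f\ne0,\quad f(0)=0,\quad 0<\kappa<1,\quad \varphi:=f+\kappa\bar f,\quad T:=T_\varphi\ \text{is subnormal}.$$

For $|\lambda|>\|\varphi\|$ put
$$R_\lambda:=(T-\lambda)^{-1},\qquad a_\lambda:=R_\lambda1,\qquad \bar c_\lambda:=(\varphi-\lambda)a_\lambda .$$
Then $c_\lambda\in H^2$, $c_\lambda(0)=1$, and $(T-\lambda)(a_\lambda k_w)=\overline{c_\lambda(w)}k_w$. Thus $c_\lambda$ has no zeros in $\mathbb D$. Neither has $a_\lambda$, since $a_\lambda(w)=0$ would put $a_\lambda/(z-w)$ in $\ker(T-\lambda)$. It follows that
$$R_\lambda k_w=a_\lambda k_w/\overline{c_\lambda(w)},\qquad R_\lambda^*1=\overline{a_\lambda(0)}/c_\lambda .\tag{2.1}$$
Finally, let $\mathcal V_d:=\operatorname{span}\{1,T^*1,\dots,T^{*d}1\}$ and $\mathcal V:=\bigcup_d\mathcal V_d$. We call $T$ *degenerate* if $\dim\mathcal V<\infty$.

## 3. A quadratic extension of the Nevanlinna class

Put $H:=H_{\bar f}$. Since $[T^*,T]=(1-\kappa^2)H^*H\neq0$ and $\varphi\notin H^\infty$, Abrahamse's Theorem gives $\bar f\notin\mathcal N$. In particular, $H^*y=P(fy)$ is injective on $H^2_-$. How far can $\bar f$ be from $\mathcal N$? The first two blocks of a normal extension give the answer.

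**Lemma 3.1.** *There is $g\in H^\infty$ such that $\bar f^2-g\bar f\in H^\infty$. Moreover, $\bar g\in H^\infty+H^\infty\bar f$.*

*Proof.* Let $\left(\begin{smallmatrix}T&B\\0&C\end{smallmatrix}\right)$ be normal. Then
$$BB^*=(1-\kappa^2)H^*H,\qquad T^*B=BC^*,\qquad B^*B+C^*C=CC^*.$$
Hence $\operatorname{ran}B=\operatorname{ran}H^*$, and this range is invariant under $T^*=T_f^*+\kappa T_f$. It is invariant under $T_f^*$ because $T_f^*H^*y=H^*(\bar fy)$. So it is invariant under $T_f$.

Now $T_fH^*y=P(f^2y)-H^*(I-P)(fy)$. Therefore each $y\in H^2_-$ has a partner $y'\in H^2_-$ with $f^2y-fy'\in H^2_-$. Taking $y=\bar z$ gives $g\in H^2$ with $\bar f^2-g\bar f\in H^2$. For general $y$ we get $f(\bar gy-y')\in\overline{\mathcal N}$, so $\bar gy=y'$. Thus $g$ multiplies $H^2$ into itself, and $g\in H^\infty$.

Identify $\operatorname{cl\,ran}B^*$ with $H^2_-$ in such a way that $B^*=(1-\kappa^2)^{1/2}H$. This subspace is invariant under $C$, and the restriction $T_1$ satisfies $T_1H=HT$. By the first assertion, $T_1$ is the compression to $H^2_-$ of multiplication by $f+\kappa g-\kappa\bar f$. The inequality $B^*B+[T_1^*,T_1]\ge0$ therefore reads
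$$\|P((f+\kappa g)y)\|_2\le\|P(fy)\|_2\qquad(y\in H^2_-).$$
This says that the Toeplitz operator with symbol $f+\overline{f+\kappa g}$ is hyponormal. Cowen's Theorem gives the second assertion. ∎

Thus $F:=\mathcal N+\mathcal N\bar f$ is a ring. Let $\sigma$ be its automorphism that fixes $\mathcal N$ and sends $\bar f$ to $g-\bar f$. On $\overline F$ put $\sigma_*h:=\overline{\sigma\bar h}$.

The ring $F$ is a field or a product of two fields. In the second case $\mathbb T$ splits into two sets, whose characteristic functions lie in $F$ and are exchanged by $\sigma$. We call these sets the *parts*. In the first case the only part is $\mathbb T$. On each part, an element of $F$ or of $\overline F$ is either zero or nonzero almost everywhere.

The elements of $F$ are meromorphic functions on the two-sheeted Riemann surface $\mathcal X\to\mathbb D$ of the quadratic equation. The components of $\mathcal X$ correspond to the parts, and values on $\mathbb T$ are almost everywhere limits of values on $\mathcal X$. Let $\mathcal A$ be the algebra of elements of $F$ that are bounded on $\mathcal X$. If $h\in\mathcal A$, then $h+\sigma h\in H^\infty$.

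**Definition 3.2.** The *chain* of $f$ is given by
$$f_0:=f,\qquad f_{-n-1}:=\overline{f_n},\qquad f_{n+1}:=\sigma f_{-n-1}\qquad(n\ge0),$$
for as long as $f_{-n-1}\in F$. We say that $(C_j)$ holds if $f_n\in\mathcal A$ for all $|n|\le j$.

Since $f_1=g-\bar f$, Lemma 3.1 gives $(C_2)$. Put $\mathbf sh:=\sigma\bar h$ and $\tau:=\mathbf s^2$, so that $f_n=\mathbf s^nf$. Write
$$\varphi_n:=\mathbf s^n\varphi=f_n+\kappa f_{n-1},\qquad \chi_n:=\mathbf s^n\bar\varphi=f_{n-1}+\kappa f_n .$$
Let $(x_n,y_n):=(\varphi_n,\chi_n)$ for even $n$, and $(x_n,y_n):=(\chi_n,\varphi_n)$ for odd $n$. Under $(C_j)$ these functions lie in $F$ for $-j<n\le j$ and in $\overline F$ for $-j\le n<j$. They satisfy
$$\sigma(x_n,y_n)=(x_{1-n},y_{1-n}),\qquad\sigma_*(x_n,y_n)=(x_{-1-n},y_{-1-n}),\qquad\overline{x_n}=y_{-n}.\tag{3.1}$$
None of them is constant on a set of positive measure. Otherwise, by (3.1), the same would be true of $\varphi$, and hence of $f$.

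The goal of the remaining sections is the hypothesis of the next lemma.

**Lemma 3.3.** *If $f_1+f_{-1}=af+b$ with constants $a,b$, then $f$ is elliptic.*

*Proof.* The hypothesis is $g=af+b$. Here $a\ne0$, since otherwise $(\bar f-b/2)^2\in H^\infty$. The function $|f|^2-2\operatorname{Re}\,(\bar f^2-b\bar f)/a$ is real and lies in $H^\infty$, so it is constant. Hence the boundary values of $f$ lie on a conic which is not a circle.

The open set $f(\mathbb D)$ lies in the polynomial hull of a compact subset of this conic. So the conic is an ellipse surrounding $f(\mathbb D)$. Composing $f$ with the inverse of a Riemann map of the ellipse gives an inner function. ∎

## 4. A Liouville theorem for chains

In Lemmas 4.1 and 4.2 we suppose that $(C_j)$ holds for all $j$. Let $\mathcal B$ be the algebra generated by the $f_n$ and the characteristic functions of the parts. It lies in $\mathcal A$ and is stable under $\sigma$ and complex conjugation. The averaging in the next proof is borrowed from proofs of the Choquet–Deny theorem.

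**Lemma 4.1.** *Let $h\in\mathcal B$.*

(a) *$\|h\|^2\le\|\mathbf sh\cdot\mathbf s^{-1}h\|$. In particular, $n\mapsto\|\mathbf s^nh\|$ is log-convex.*

(b) *If $\|\tau^nh\|$ grows at most polynomially as $n\to\pm\infty$, then $h$ is constant on each part.*

*Proof.* We first claim that $\|h\|\le\max(\|\sigma h\|,\|\sigma_*h\|)$. Suppose instead that $\|h\|=1$ and the maximum is $r<1$. Then $h^n$ is within $r^n$ of both $H^\infty$ and $\overline{H^\infty}$. So $\|h^n-m_n\|_2\le2r^n$, where $m_n$ is the mean of $h^n$. Since $\|h^n\|_2^{1/n}\to1$, it follows that $h^n/m_n\to1$ almost everywhere. Then $h=\lim m_{n+1}/m_n$ is constant, which contradicts $r<1$.

Apply the claim to $|h|^2+C$ with $C\ge0$. Its two conjugates are $u+C$ and $\bar u+C$, where $u:=\mathbf sh\cdot\overline{\mathbf s^{-1}h}$. The case $C=0$ is (a). Letting $C\to\infty$ gives $\|h\|^2\le\operatorname{ess\,sup}\operatorname{Re}u$, and therefore
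$$\|h\|\le\tfrac12\|\mathbf sh+\mathbf s^{-1}h\|.\tag{4.1}$$

In (b), log-convexity shows that $\|\mathbf s^nh\|$ is bounded, say by $L$. Applying (4.1) $N$ times to $h':=\mathbf sh-\mathbf s^{-1}h$ gives
$$\|h'\|\le2^{-N}\|(\mathbf s+\mathbf s^{-1})^Nh'\|\le2^{1-N}\binom N{\lfloor N/2\rfloor}L\longrightarrow0 .$$
Hence $\sigma h=\sigma_*h$. So $h+\sigma h$ and $h\,\sigma h$ lie in $H^\infty\cap\overline{H^\infty}=\mathbb C$, and (b) follows. ∎

**Lemma 4.2.** *If $\sup_{i\ge0}\|\tau^i(\bar\varphi-\theta\varphi)\|<\infty$ for some $\theta\in\mathbb C$, then $f$ is elliptic.*

*Proof.* By Lemma 4.1 the sequence $\|f_n\|=\|f_{-1-n}\|$ is unbounded. So $\bar\varphi-\theta\varphi$ is not a multiple of $f$ or of $\bar f$, and is thus a nonzero multiple of $f+\beta\bar f$ with $\beta\ne0$.

By log-convexity, $f_{2i}+\beta f_{2i-1}$ and $f_{2i+1}+\bar\beta f_{2i}$ are bounded for $i\ge0$. Put $h:=f_1+f_{-1}+(\bar\beta+1/\beta)f\in H^\infty$. Then $\|\mathbf s^nh\|$ is bounded for $n\ge0$. As $\sigma h=h$, it is bounded for all $n$. So $h$ is constant, and Lemma 3.3 applies. ∎

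We shall twice meet the polynomial
$$p(s):=\kappa's^{2r}+s^{2r-1}-s-\kappa'\qquad(\kappa'>0,\ r\ge2).\tag{4.2}$$
At $s=e^{i\xi}$ it equals $2is^r(\kappa'\sin r\xi+\sin(r-1)\xi)$, and the last factor alternates in sign at $\xi=\pi/r,\dots,(r-1)\pi/r$. Counting $\pm1$ as well, we find $2r-2$ roots on $\mathbb T$. Consequently:

- $p=(s^2-as+1)p_1$, where $a$ is real and all roots of $p_1$ lie on $\mathbb T$;
- the roots other than $\pm1$ are simple;
- those roots have distinct squares, since $p(s)=p(-s)=0$ forces $s^2=1$.

**Lemma 4.3.** *Suppose that $(C_j)$ holds and $f$ is not elliptic. If $|m|,|n|\le j$ and $0<|m-n|<2j$, then $x_m\ne x_n$ and $y_m\ne y_n$ almost everywhere.*

*Proof.* An equality on a set of positive measure holds on a whole part.

Let $m-n$ be odd. By (3.1) we may move the pair to $(r,1-r)$ with $1\le r\le j$. The difference then changes sign under $\sigma$, so it vanishes identically. Hence
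$$\kappa'f_r+f_{r-1}=f_{1-r}+\kappa'f_{-r}\qquad\text{with }\kappa'\in\{\kappa,1/\kappa\}.$$
Here $r\ge2$, because $f_1\ne f_{-1}$. The span of $f_{-r},\dots,f_{r-1}$ is now stable under $\sigma$ and conjugation. So $(C_i)$ holds for all $i$, and $p(\mathbf s)f=0$. The function $f_1+f_{-1}-af\in H^\infty$ is annihilated by $p_1(\mathbf s)$, so it is constant by Lemma 4.1(b). Then $f$ is elliptic by Lemma 3.3, contrary to assumption.

Let $m-n$ be even, and suppose $ey_m=ey_n$, where $e$ is the characteristic function of a part. Applying $\sigma$ and $\sigma_*$ alternately leads from $h_0=ey_m$ through $h_1,h_2,\dots$ to $h_{2N}=ey_n=h_0$. Each power sum $\sum_{i<2N}h_i^k$ then lies in $H^\infty\cap\overline{H^\infty}$. So $h_0$ takes finitely many values, which is impossible. The statement for $x$ follows by conjugation. ∎

## 5. An interpolation problem

So far we have used little more than 2-hyponormality. We now bring in subnormality itself.

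Fix distinct nodes $\lambda_0,\dots,\lambda_n$ of modulus greater than $\|\varphi\|$, and write $R_m,a_m,c_m$ for $R_{\lambda_m},a_{\lambda_m},c_{\lambda_m}$. Put
$$C_{lm}(z):=\frac12\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\bar a_la_m\,\frac{|d\zeta|}{2\pi}.$$
Then $C_{lm}\in\mathcal N$, and $C_{lm}+\overline{C_{ml}}=\bar a_la_m$ on $\mathbb T$. By (2.1),
$$\langle R_mk_w,R_lk_z\rangle=\frac{C_{lm}(z)+\overline{C_{ml}(w)}}{c_l(z)\overline{c_m(w)}(1-z\bar w)},\qquad R_m^*a_0=\frac{C_{m0}+\overline{C_{0m}(0)}}{c_m}.\tag{5.1}$$

Consider pairs $v=(\mathbf b,\mathbf a)$ of row vectors indexed by $(l,m)\in\{0,\dots,n\}^2$, with the form $[v,v']:=\mathbf a\mathbf b'^*+\mathbf b\mathbf a'^*$. We call $v$ *null* if $[v,v]=0$. For $\gamma\in\mathbb C^{n+1}$ define $v_\gamma$ by
$$\mathbf b_{lm}=\gamma_l/c_m,\qquad\mathbf a_{lm}=C_{lm}\mathbf b_{ml}.$$
If $N$ is the minimal normal extension of $T$, then (5.1) gives
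$$\frac{[v_\gamma(z),v_{\gamma'}(w)]}{1-z\bar w}=\Big\langle\sum_l\bar\gamma'_l(N^*-\bar\lambda_l)^{-1}k_w,\ \sum_m\bar\gamma_m(N^*-\bar\lambda_m)^{-1}k_z\Big\rangle .$$
By Leech's Theorem there is a contractive analytic $K$ such that every $v_\gamma(z)$ lies in the first of the two spaces
$$\mathcal G(z):=\{\mathbf b-\mathbf a=(\mathbf b+\mathbf a)K(z)\},\qquad\mathcal G_*(z):=\{\mathbf b+\mathbf a=(\mathbf b-\mathbf a)K(z)^*\}.$$
These spaces are also defined almost everywhere on $\mathbb T$, where we omit the variable. They have two properties.

**(G1)** $\mathcal G(z)$ is orthogonal to $\mathcal G_*(z)$, and a null vector of either space lies in both. Indeed, $K$ or $K^*$ attains its norm there.

**(G2)** A null vector of $\mathcal G(w)$, $w\in\mathbb D$, lies in every $\mathcal G(z)$, by the maximum principle. Hence it is orthogonal to all $v_\gamma(z)$. For almost every $\zeta\in\mathbb T$, the same holds for the vectors of $\mathcal G(\zeta)$ with $\mathbf b=0$. Indeed, the left kernel of $I+K(0)$ reduces $K$, and on its complement $\det(I+K)\not\equiv0$.

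For the rest of this section we assume $(C_j)$, $j\ge2$, and that $f$ is not elliptic. We describe further vectors by means of a recursion along the chain. With two parameters $\lambda,t$, consider the equations
$$(x_i-\lambda)\,\omega_{\rm odd}-(y_i-t)\,\omega_{\rm even}=1,\tag{5.2}$$
where "odd" and "even" refer to the two indices $i-1$ and $i$. Put
$$\ell_k:=t-\kappa\lambda-(1-\kappa^2)f_k\ \ (k\text{ odd}),\qquad\ell_k:=\lambda-\kappa t-(1-\kappa^2)f_k\ \ (k\text{ even}).$$
Let $\omega^{(k)}$ be the solution, in rational functions of $(\lambda,t)$, with $\omega^{(k)}_k=(-1)^{k+1}\kappa/\ell_k$. Its neighbouring entries are $(-1)^{k+1}/\ell_k$. Put
$$G_k:=(x_0-\lambda)\,\omega^{(k)}_{-1}.$$
For odd $k$ we have $G_k\to1$ as $\lambda\to\infty$. Conjugating (5.2) gives
$$\overline{G_k(\bar t,\bar\lambda)}=1-G_{-1-k}(\lambda,t).\tag{5.3}$$

Let $k$ be odd. Let $q$ be a polynomial in $\lambda$ of degree at most $n$, with measurable coefficients, such that $qG_k$ is also a polynomial in $\lambda$. Write
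$$\hat q:=\frac q{\prod_m(\lambda-\lambda_m)}=\sum_m\frac{\gamma_m}{\lambda-\lambda_m}.$$
Products with $q$ are always formed before evaluating. Define two vectors by
$$V(k,t,q):\qquad\mathbf b_{lm}=\frac{\gamma_l}{\bar a_m(t-\bar\lambda_m)},\qquad\mathbf a_{lm}=\frac{\bar c_m\gamma_m\,\omega^{(k)}_{-1}(\lambda_m,t)}{t-\bar\lambda_l}-\overline{C_{ml}}\,\mathbf b_{ml},$$
$$V'(k,t,q):\qquad\mathbf b_{lm}=\frac{\gamma_l}{c_m(t-\bar\lambda_m)},\qquad\mathbf a_{lm}=\frac{a_m\gamma_m\,\omega^{(k)}_0(\lambda_m,t)}{t-\bar\lambda_l}+C_{lm}\mathbf b_{ml}.$$
From $\bar c_m=(\varphi-\lambda_m)a_m$ and equation (5.2) with $i=0$, we get
$$V(k,t,q)=v_\gamma+(y_0-t)\,V'(k,t,q).\tag{5.4}$$

**Lemma 5.1.** *With $\lambda:=\bar t'$,*
$$[V(k,t,q),V(k',t',q')]=\hat q(\lambda)\,\overline{\hat q'(\bar t)}\,(G_k-G_{-1-k'})(\lambda,t).$$
*Moreover, $V(k,t,q)$ is null if $q(\bar t)=0$.*

*Proof.* We have $\hat qG_k=\sum_m\gamma_mG_k(\lambda_m,t)/(\lambda-\lambda_m)$. So the terms that do not involve $C$ add up to
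$$(\hat qG_k)(\lambda)\,\overline{\hat q'(\bar t)}+\hat q(\lambda)\,\overline{(\hat q'G_{k'})(\bar t)}.$$
Since $C_{lm}+\overline{C_{ml}}=\bar a_la_m$, the other terms add up to $-\hat q(\lambda)\overline{\hat q'(\bar t)}$. This gives the second assertion, and (5.3) gives the first. ∎

We use these vectors at successive *levels* $i=0,1,2,\dots$, with the following data.

| | $k_i$ | $t_i$ | $\mathcal G_i$ | $(F_i,\sigma_i)$ |
|---|---|---|---|---|
| $i$ even | $i-1$ | $y_i$ | $\mathcal G$ | $(\overline F,\sigma_*)$ |
| $i$ odd | $-i$ | $y_{-i}$ | $\mathcal G_*$ | $(F,\sigma)$ |

Put $s_i:=\bar t_i$, $V_i(t,q):=V(k_i,t,q)$, $Z_0:=1$, and
$$Z_i(\lambda,t):=\ell_{k_i}\prod_{|m|<i,\ m\equiv i\ (\mathrm{mod}\ 2)}(\lambda-x_m)\qquad(i\ge1).$$
Then $Z_iG_{k_i}$ is a polynomial in $\lambda$.

**Transfer principle.** *Let $1\le i\le j$. The condition*
$$V_i\big(t,(\lambda-s_i)Z_i\lambda^r\big)\in\mathcal G_{i+1}$$
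*is a system of equations, rational in $t$, with coefficients in $F_i$. The system obtained by applying $\sigma_i$ to the coefficients implies*
$$V_{i+1}(t,Z_{i+1}\lambda^r)\in\mathcal G_{i+1}.$$

Indeed, by (3.1), $\sigma_i$ carries $(\lambda-s_i)Z_i$ to $Z_{i+1}$. For even $i$, the map $\sigma_*$ fixes $\bar a_m,\bar c_m,\overline{C_{ml}},K^*$ and carries $\omega_{-1}^{(k_i)}$ to $\omega_{-1}^{(k_{i+1})}$. For odd $i$ we use (5.4) to pass to $V'$. Then $\sigma$ fixes $a_m,c_m,C_{lm},K$ and carries $\omega_0^{(k_i)}$ to $\omega_0^{(k_{i+1})}$. The principle also holds for $i=0$, with $\ell_{-1}$ in place of $\lambda-s_0$.

**Lemma 5.2.** *Let $i\le j$, or let $i=j+1$ and $\overline{f_j}\in F$. Then $V_i(t_i,q)\in\mathcal G_i$ for every multiple $q$ of $Z_i(\cdot,t_i)$.*

*Proof.* We have $V_0(t_0,q)=v_\gamma$. Assume the assertion at level $i$. If $q$ has the additional factor $\lambda-s_i$, then $V_i(t_i,q)$ is null, so it lies in $\mathcal G_{i+1}$ by (G1). Since $t_i\in F_i$ and $\sigma_it_i=t_{i+1}$, the transfer principle gives the assertion at level $i+1$. ∎

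Evaluating these vectors inside the disk gives information about $T$.

**Lemma 5.3.** *Let $i\ge1$ be as in Lemma 5.2. Let $p\in\mathcal X$ lie outside a certain countable set, with $|\chi_i(p)|>\|\varphi\|$. For odd $i$, put $\mu:=\chi_i(p)$ and let $Z$ be the monic polynomial with roots $\varphi_{i-2l}(p)$, $0\le l<i$. For even $i$, use the complex conjugates of these numbers. Then*
$$Z(T^*)a_\mu\in\mathcal V_{\deg Z-1}.$$

*Proof.* We exclude the poles of the $f_m$ and the zeros of the denominators $y_m-t_i$. Let $p$ lie over $w\in\mathbb D$, and for $h\in\overline F$ put $h(p):=\overline{\bar h(p)}$. Then $\mu=\overline{t_i(p)}$, and the roots of $Z$ are the conjugates of those of $Z_i$ at $p$.

Take $n=\deg Z+1$, $\lambda_0=\mu$ and $q=(\lambda-\mu)Z_i$, so that $\gamma_0=0$. Multiply $V'$ (for even $i$) or $V$ (for odd $i$) by $t_i-\bar\mu$, and evaluate at $p$. Only the entries $\mathbf b_{m0}$ and $\mathbf a_{0m}$ with $m\ge1$ survive. So the result is a null vector of $\mathcal G_i(w)$.

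By (G2) it is orthogonal to $v_{(1,0,\dots,0)}(z)$ for all $z$. By (2.1) and (5.1), this means that
$$\sum_{m\ge1}\bar\gamma_mR_m^*(a_0+\theta_m)=0,\tag{5.5}$$
where the constants $\theta_m$ are given by
$$\overline{a_m(0)}\,\theta_m=\begin{cases}\overline{C_{0m}(w)-C_{0m}(0)+c_0(w)a_m(w)\,\omega_0(\lambda_m)},&i\text{ even},\\[2pt] c_m(w)\big(a_0(w)\,\overline{\omega_{-1}(\lambda_m)}-(R_m^*a_0)(w)\big),&i\text{ odd}.\end{cases}$$
Here $\omega=\omega^{(k_i)}$ is taken at $p$ and $t=t_i(p)$. Thus $\theta_m=\theta(\bar\lambda_m)$ for a single function $\theta$. As $\lambda\to\infty$ we have $-\lambda R_\lambda\to I$, $\omega_0\to0$ and $-\lambda\omega_{-1}\to1$. Hence $\theta$ vanishes at infinity.

The nodes $\lambda_1,\dots,\lambda_n$ are arbitrary, and (5.5) is the vanishing of a divided difference. So $Z(\nu)(T^*-\nu)^{-1}(a_0+\theta(\nu))$ is a vector polynomial $Q(\nu)$. From
$$Z(\nu)(a_0+\theta(\nu))=(T^*-\nu)Q(\nu)$$
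we see that $Z\theta$ is a polynomial, of degree less than $\deg Z$. Substituting $T^*$ for $\nu$ gives $Z(T^*)a_0=-(Z\theta)(T^*)1$. ∎

## 6. The chain is infinite

To pass from $(C_j)$ to $(C_{j+1})$ we must show that $\overline{f_j}$ lies in $F$ and is bounded on $\mathcal X$. We keep the assumptions of Section 5 and begin with two lemmas on degeneracy. For a polynomial $\mathsf p$, we write $\bar{\mathsf p}$ for the polynomial with conjugate coefficients.

**Lemma 6.1.** *Suppose that $\dim\mathcal V=d+1<\infty$. Then there is a monic polynomial $\mathsf p(t)=\mathsf p(z;t)$ of degree $d$, with linearly independent coefficients in $H^\infty$, such that:*

(a) *$1/c_\lambda(z)=\mathsf p(z;\bar\lambda)/\mathsf p(0;\bar\lambda)$ for $|\lambda|>\|\varphi\|$;*

(b) *$\mathsf P(\lambda):=(\lambda-\varphi)\bar{\mathsf p}(\lambda)$ has coefficients in $H^\infty$;*

(c) *for $i$ as in Lemma 5.2, $\mathsf P(s_i)=0$, and $\chi_i$ is bounded on $\mathcal X$ by a constant independent of $i$.*

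*Proof.* Let $\Pi$ be the minimal polynomial with $\Pi(T^*)1=0$, and put $\mathsf p(t):=\Pi(t)(t-T^*)^{-1}1$. This is a polynomial in $t$ whose coefficients form a basis of $\mathcal V$, and (2.1) gives (a). So the roots of $\mathsf p(z;\cdot)$ have modulus at most $\|\varphi\|$, and the coefficients are bounded. The equation $(t-T^*)\mathsf p(t)=\Pi(t)$ gives (b).

Clearly $\bar{\mathsf P}(t_0)=0$. The map $\sigma_*$ preserves the roots of $\bar{\mathsf P}$. For odd $i\le j$ we have $t_i\ne t_0$, so $\bar{\mathsf P}(t_i)=0$ implies $\mathsf p(t_i)=0$, and $\sigma$ preserves the roots of $\mathsf p$. By induction, $\mathsf P(s_i)=0$, and $\chi_i$ is a root of $\mathsf p$ or of $\mathsf P$ for $i\ge1$. This gives (c). ∎

**Lemma 6.2.** *Let $\mu_n\to\infty$, and let $Z^{(n)}$ be monic of fixed degree $M$ with $Z^{(n)}(T^*)a_{\mu_n}\in\mathcal V_{M-1}$. Suppose that $M-1$ of the roots stay bounded, while the last root $r_n$ either stays bounded or satisfies $\mu_n/r_n\to\kappa$. Then $T$ is degenerate.*

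*Proof.* Since $T1=f$ and $T^*1=\kappa f$, we have
$$-\mu a_\mu=1+(\kappa\mu)^{-1}T^*1+O(|\mu|^{-2}).$$
In the first case, passing to the limit along a subsequence gives $T^{*M}1\in\mathcal V_{M-1}$.

In the second case write $Z^{(n)}=(t-r_n)Q_n$, and assume that $Q_n\to Q$. We have
$$-\mu_n(I-T^*/r_n)a_{\mu_n}=1+\mu_n^{-1}(\kappa^{-1}-\kappa)T^*1+o(|\mu_n|^{-1}).$$
Apply $Q_n(T^*)$, subtract $Q_n(T^*)1$ and multiply by $\mu_n$. In the limit $Q(T^*)T^*1\in\mathcal V_{M-1}$, so again $T^{*M}1\in\mathcal V_{M-1}$. ∎

The central result of this section is the following.

**Proposition 6.3.** *If $(C_j)$ holds with $j\ge2$ and $f$ is not elliptic, then $\overline{f_j}\in F$.*

*Proof.* The assertion is equivalent to $t_j\in F_j$. Let $\mathsf m\in F_j[t]$ be, on each part, the minimal polynomial of $t_j$, with $\mathsf m=0$ where $t_j$ is transcendental. Assume that on some part $E$ it does not have degree one.

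**Step 1: there are only two conjugates.** At a point of $E$, let $t'\ne t_j$ be a root of $\mathsf m$, and let $t''$ be a root of $\sigma_j\mathsf m$. By minimality and Lemma 4.3, almost everywhere $t'$ avoids the $y_m$ with $|m|<j$, and $t''$ avoids their images under $\sigma_j$. Both avoid the $\bar\lambda_m$. In particular, both avoid $t_0,\dots,t_{j-1}$. For the zero polynomial, "root" means any number outside these finitely many values.

Take $n\ge j+2$. By Lemma 5.2, (G1) and the transfer principle, $\mathcal G_{j+1}$ contains both
$$V_j\big(t',(\lambda-\bar t')(\lambda-s_j)Z_j\big)\qquad\text{and}\qquad V_{j+1}(t'',Z_{j+1}).$$
The first is null, so they are orthogonal.

The indices $k:=k_j$ and $k':=-1-k_{j+1}$ are adjacent, and
$$\omega^{(k)}_k-\omega^{(k')}_k=\frac\kappa{\ell_k}+\frac1{\ell_{k'}}=\frac{(1-\kappa^2)(t-t_j)}{\ell_k\ell_{k'}}.$$
The difference of two solutions of (5.2) solves the homogeneous equations. Carrying it to the index $-1$ gives
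$$Z_j(\lambda,t)\,\overline{Z_{j+1}(\bar t,\bar\lambda)}\,(G_k-G_{k'})(\lambda,t)=\pm(1-\kappa^2)\prod_{i\le j}(t-t_i)\prod_{i<j}(\lambda-s_i).$$
This is nonzero at $(\bar t'',t')$. By Lemma 5.1, orthogonality forces $t''\in\{t_j,t'\}$.

If $\mathsf m$ had three or more roots, then $t_j$ would be the only root of $\sigma_j\mathsf m$, and so would belong to $F_j$ on $E$. Therefore, on $E$, the polynomial $\mathsf m$ is quadratic and is divisible by $\sigma_j\mathsf m$.

**Step 2: an auxiliary chain.** Let $E_1$ be the set where $(\sigma_j\mathsf m)(t_j)=0$. It meets $E$ in positive measure. On $E_1$ the ring $F_j[t_j]$ is $F_j[t]/(\mathsf m,\sigma_j\mathsf m)$, a product of fields. Hence $\sigma_j$ extends to an involution of this ring that fixes $t_j$.

For either parity of $j$, we thus obtain on $E_1$ an extension of $\sigma$ that fixes $f_{-j}+\kappa f_{-j-1}$. The span of $f_{-j-1},\dots,f_j$ is stable under this extension and under conjugation. So on $E_1$ the chain continues indefinitely and satisfies (3.1). Also $p(\mathbf s)f=0$, where $p$ is (4.2) with $\kappa'=\kappa$ and $r=j+1$. With $X_i:=x_{2i}$ and $Y_i:=y_{2i}$, this relation says that
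$$x_{2i+1}=X_{i-j},\qquad y_{2i+1}=Y_{i+j+1}.\tag{6.1}$$

Let $E_0\subset E\cap E_1$ be the support of one of the fields. Then $\tau$ preserves $E_0$. So a polynomial relation among these functions that holds on a subset of $E_0$ of positive measure holds on all of $E_0$, together with its $\tau$-translates. In particular, any $j+1$ consecutive $Y_i$ are distinct almost everywhere, because $\{Y_0,\dots,Y_j\}=\{t_0,\dots,t_j\}$.

**Step 3: a common zero.** At $t=t_j$, put $q:=(\lambda-s_j)Z_jZ_{j+1}$ and $\Delta:=G_{k_j}-G_{k_{j+1}}$. We claim that on $E_0$ the polynomial $q\Delta$ has a monic $\tau$-invariant divisor $\mathsf t$ with $1\le\deg\mathsf t\le j+1$. This is trivial if $\Delta=0$, so suppose $\Delta\ne0$.

Take $n=2j+2$. On $E_0$, both $V_j(t_j,q)$ and $V_{j+1}(t_j,q)$ lie in $\mathcal G_{j+1}$, and their difference has $\mathbf b=0$. By (G1) and (G2), for almost every $\zeta\in E_0$,
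$$\sum_m\gamma_m\Delta(\lambda_m)\,a_m(\zeta)/\overline{c_m(z)}=0\qquad(z\in\mathbb D).$$
So the functions $1/c_m$ are linearly dependent, and $T$ is degenerate by (2.1).

By Lemma 6.1, $a_m(\zeta)/\overline{c_m(z)}=-\bar{\mathsf p}(z;\lambda_m)/\mathsf P(\zeta;\lambda_m)$. The polynomials $\bar{\mathsf p}(z;\cdot)$ span all polynomials $h$ of degree at most $d$. Thus, for each such $h$, the residues of $\hat q\Delta h/\mathsf P$ at the nodes sum to zero. Then so do the residues at the roots of $\mathsf P$. It follows that $\mathsf P$ divides $q\Delta$.

Put $\mathsf t:=\mathsf P/\prod_{i=0}^j(\lambda-s_i)$, which has degree at most $j+1$. It is nonconstant, because $\mathsf m$ divides $\mathsf p$ or $\bar{\mathsf P}$, so that $\bar t'$ is a root. The extended $\sigma$ permutes $\{s_0,\dots,s_j\}$ and permutes $\{t_1,\dots,t_j\}$. So it fixes both $\mathsf t$ and $\bar{\mathsf t}=\mathsf p/\prod_{i=1}^j(t-t_i)$. Hence $\tau\mathsf t=\mathsf t$, which proves the claim.

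No $X_i$ is a root of $\mathsf t$ on a subset of $E_0$ of positive measure. Otherwise all of them would be, whereas they take at least $2j>j+1$ distinct values by (6.1) and Lemma 4.3.

Now fix a point of $E_0$ outside all the exceptional null sets, and a root $\mu$ of $\mathsf t$ at that point. The roots of $q$ are among the $X_i$. Hence $\Delta$ and all its $\tau$-translates vanish at $\mu$.

**Step 4: a polynomial identity.** What we have just shown means the following. For each $k\in\mathbb Z$, the equations (5.2) with $2(k-j)-1\le i\le2k$ have a solution at $(\lambda,t)=(\mu,Y_k)$. In the first and last of these equations the term $\omega_{\rm even}$ is absent. Put
$$e_i:=\prod_{l=i-j}^i(X_l-\mu)^{-1},\qquad m_i:=\prod_{i\le l\le i+j,\ l\ne k}(Y_l-Y_k)^{-1}.$$
Multiply equation $2i$ by $m_ie_i$ and equation $2i-1$ by $-m_ie_{i-1}$, and add. By (6.1) all the $\omega$'s cancel, leaving
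$$\sum_{i=k-j}^km_i(e_i-e_{i-1})=0\qquad(k\in\mathbb Z).\tag{6.2}$$
This is a linear recurrence of order $j+1$ with nonzero extreme coefficients.

For every $s$, the sequence $e_i^s:=\prod_{l=i+1}^{i+j}(Y_l-s)$ also solves it. Indeed,
$$(s-Y_k)(e_i^s-e_{i-1}^s)=(Y_i-Y_k)e_i^s-(Y_{i+j}-Y_k)e_{i-1}^s,$$
so the sum telescopes. As in the theory of B-splines, $e_0^s,\dots,e_j^s$ are linearly independent polynomials in $s$. To see this, evaluate at $Y_j$, divide by $Y_j-s$, evaluate at $Y_{j-1}$, and so on. So these sequences span the solutions of (6.2). Hence
$$\Phi(Y_{i+1},\dots,Y_{i+j})\prod_{l=i-j}^i(X_l-\mu)=1\qquad(i\in\mathbb Z)\tag{6.3}$$
for a symmetric polynomial $\Phi$ which is affine in each variable.

**Step 5: the contradiction.** Since $p(\mathbf s)f=0$, we may write $f_n=\sum_\varsigma A_\varsigma\varsigma^n+f_n^0$ on $E_0$. Here $\varsigma$ runs over the roots of $p$ other than $\pm1$, and $f^0_n$ comes from $\pm1$. We have $\tau A_\varsigma=\varsigma^2A_\varsigma$. Call $\varsigma$ *present* if $A_\varsigma\neq0$. The numbers $\varsigma^2$ are distinct, so each nontrivial combination of present $A_\varsigma$ is nonzero almost everywhere on $E_0$. Also $p(-\kappa)\ne0$, so every present root occurs in $X_i$.

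At least one of $\varsigma$ and $1/\varsigma$ is present. Otherwise the $f_n$ would satisfy a recurrence of order $2j$ on $E_0$. The resulting relation among $f_{-j},\dots,f_j\in F$ would hold on all of $E$, and its conjugate would put $\overline{f_j}$ in $F$ on $E$.

Choose $N$ such that the group $\Gamma$ generated by the $\varsigma^{2N}$ is torsion-free. For $i\in N\mathbb Z$, (6.3) is an identity in the ring $\mathbb C[i][\Gamma]$, whose units are monomials. So $X_i-\mu$ is a monomial.

Suppose that a present $\varsigma$ is not a root of unity, and put $\eta:=\varsigma^{2N}$. Then $\eta$ is the only nontrivial element of $\Gamma$ that comes from a present root. So all factors in (6.3) lie in $\mathbb C[i][\eta]$, where $X_i-\mu$ is not a unit. This is impossible. Therefore every root of $p$ is a root of unity.

It follows that $\beta:=1/\kappa$ is a totally real algebraic integer. For each of its conjugates $\beta'$, all roots of $s^{2r}+\beta's^{2r-1}-\beta's-1$ lie on $\mathbb T$. The signs of the derivative at $\pm1$ then give $|\beta'|\le r/(r-1)\le3/2$. So all conjugates of the algebraic integer $\beta^2(\beta^2-1)(\beta^2-2)$ have modulus less than $1$, and it vanishes. Hence $\beta=\sqrt2$, $r=3$ and $j=2$.

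In this last case the roots are $\pm1$, $e^{\pm5\pi i/12}$ and $e^{\pm11\pi i/12}$. Write $\Phi(Y,Y')=aYY'+b(Y+Y')+c$. The identity $e_i(x_{2i}-\mu)=e_{i-1}(x_{2i-1}-\mu)$, divided by $Y_i-Y_{i+2}$, becomes
$$(aY_{i+1}+b)\big((1-\kappa^2)f_{2i-1}+\kappa\mu\big)+bY_{i+1}+c=0.\tag{6.4}$$
Up to additive constants,
$$f_{2i-1}=U_i+U_i',\qquad Y_{i+1}=\nu U_i+\nu'U_i',\qquad\nu,\nu'=\tfrac12(-1\mp\sqrt3).$$
Here $U$ has frequencies $\pm5\pi/6$, $U'$ has frequencies $\pm\pi/6$, and $UU'\ne0$. The frequencies $\pm2\pi/3$ and $\pi$ of $UU'$ occur nowhere else in (6.4). Since $\nu+\nu'\ne0$, we get $a=0$. Since $\nu\ne\nu'$, we then get $b=c=0$. This contradicts (6.3). ∎

**Theorem 6.4.** *If $f$ is not elliptic, then $(C_j)$ holds for all $j$.*

*Proof.* We know $(C_2)$. Assume $(C_j)$. Then $f_{\pm(j+1)}\in F$ by Proposition 6.3.

If $T$ is degenerate, Lemma 6.1(c) shows that $f_{j+1}$ is bounded on $\mathcal X$. Otherwise, suppose that $f_{j+1}(p_n)\to\infty$, with the $p_n$ outside the exceptional set of Lemma 5.3. Then $\chi_{j+1}(p_n)/\varphi_{j+1}(p_n)\to\kappa$, while the other roots in Lemma 5.3 stay bounded. This contradicts Lemma 6.2. ∎

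## 7. Proof of Theorem 1.2

Assume that $f$ is not elliptic. By Theorem 6.4 and Lemma 4.3, the chain is infinite, and almost everywhere the $x_n$ are distinct, as are the $y_n$. Put $X_i:=x_{2i}=\tau^i\varphi$ and $Y_i:=y_{2i}=\tau^i\bar\varphi$. Below, "bounded" and "unbounded" refer to sup norms as $i\to+\infty$.

By Lemma 4.2 with $\theta=0$, the sequence $Y_i$ is unbounded. So $T$ is not degenerate, by Lemma 6.1(c). We shall find $\theta$ for which $Y_i-\theta X_i$ is bounded, contrary to Lemma 4.2.

**Step 1: a polynomial $\Pi_\lambda$.** By Lemma 5.3, for uncountably many $\lambda$ there is a monic $\Pi$ with $\Pi(T^*)a_\lambda\in\mathcal V$. Let $M$ be the least degree that works for uncountably many $\lambda$.

Modulo any fixed $\mathcal V_N$, the vectors $T^{*r}a_\lambda$ are analytic in $|\lambda|>\|\varphi\|$, including $\infty$. So Cramer's rule gives such a polynomial $\Pi_\lambda$ of degree $M$ with coefficients meromorphic there. It is the minimal one for all but countably many $\lambda$. Fix $R>\|\varphi\|$ such that the coefficients have no poles in $R<|\lambda|<\infty$.

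Outside a countable set, $\Pi_\mu$ divides the polynomial $Z$ of Lemma 5.3. As $T$ is not degenerate, comparing degrees gives $\Pi_\mu(T^*)a_\mu\in\mathcal V_{M-1}$. By analyticity this holds for all $|\mu|>R$, so Lemma 6.2 applies to $\Pi_\mu$.

**Step 2: the roots of $\Pi_\lambda$.** Fix a part $E$. At $t=y_0$, the entry $\omega^{(-1)}_{-2l-1}$ has at most simple poles at $\lambda=x_0,x_{-2},\dots,x_{-2l}$. Let $I$ be the set of $l\ge0$ for which the last of these poles is present on $E$. Then $0\in I$. We claim that on $E$, for $i\ge1$,
$$|X_i|>R\ \Longrightarrow\ \Pi_{X_i}(Y_{i+l})=0\quad(l\in I).\tag{7.1}$$

Fix $|\lambda|>R$, and write $\Pi_\lambda(T^*)a_\lambda=\widetilde\Pi(T^*)1$. Then
$$A(t):=\frac{\Pi_\lambda(T^*)-\Pi_\lambda(t)}{T^*-t}\,a_\lambda-\frac{\widetilde\Pi(T^*)-\widetilde\Pi(t)}{T^*-t}\,1$$
has coefficients in $H^2$, and $B(t):=(\bar\varphi-t)A(t)+\Pi_\lambda(t)a_\lambda$ has coefficients in $\overline{H^2}$. Dividing by $a_\lambda$ gives
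$$(x_0-\lambda)\,B/\bar c_\lambda-(y_0-t)\,A/a_\lambda=\Pi_\lambda(t).$$
Thus the coefficients of $A/a_\lambda$ and $B/\bar c_\lambda$ lie in $F\cap\overline F$, and they are fixed by $\sigma$ and $\sigma_*$ respectively. Applying these maps repeatedly, we obtain a solution $\omega$ of (5.2) for which every $\Pi_\lambda\omega_n$ is a polynomial in $t$.

Now let $\lambda=X_i(p)$, where $p$ lies in the component of $\mathcal X$ belonging to $E$, outside a countable set. For $n\ge0$, the polynomials $\Pi_\lambda\omega_n$ arise from $A/a_\lambda$ through divisions by $y_m-t$ and by $x_m-\lambda$ with $m$ odd. So they are finite at $p$. Equation $2i$ shows that at $p$ we have $\omega_n=\omega_n^{(2i)}$ for $n\ge2i$. By conjugation and translation, $\omega^{(2i)}_{2i+2l}$ has a pole at $t=Y_{i+l}$ when $l\in I$. This proves (7.1) at $p$, and so on $E$ by passing to the boundary.

**Step 3: good parts.** Call $E$ *good* if $X_i$ and $Y_i$ are both unbounded on $E$. On a good part, (7.1) gives $|I|\le M$.

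On this part and at even levels, Lemmas 5.2 and 5.3 remain true when only the factors with $l\in I$ are kept. Indeed, the factor with index $l$ enters the induction as $\lambda-s_l$. If $l\notin I$, the solution has no pole there. Equivalently, $\omega^{(k_l)}=\omega^{(-1-k_l)}$ at $(s_l,t_l)$. By Lemma 5.1, the vector at level $l$ is then null without that factor. When there are two parts, the induction alternates between them.

Since $Y_i$ is unbounded on $E$, it follows that $M\le|I|$. Therefore, on a good part and for all large $|i|$,
$$\Pi_{X_i}(t)=\prod_{l\in I}(t-Y_{i+l})\ \text{ if }|X_i|>R,\qquad\Pi_{\bar Y_i}(t)=\prod_{l\in I}(t-\bar X_{i-l})\ \text{ if }|Y_i|>R.\tag{7.2}$$
For positive $i$ these come from (7.1) and Lemma 5.3. For negative $i$, each is the conjugate of the other.

A good part exists. The sequence $\|f_n\|$ is nondecreasing for $n\ge-1$, so $\|X_i\|\ge(1-\kappa)\|f_{2i}\|$ is unbounded. If no part were good, $X_i$ would be bounded on one part and $Y_i$ on the other. By Lemma 4.1(a), on each part both $f_n+\kappa f_{n-1}$ and $f_n+\kappa f_{n+1}$ would then be bounded for all $n\ge0$ of one parity. So $\|f_n\|=O(n)$, contrary to Lemma 4.1(b).

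**Step 4: every root of $\Pi_\lambda$ has the order of $\lambda$.** By Puiseux's theorem, each root is either bounded or of exact order $|\lambda|^\epsilon$ with $\epsilon>0$.

We first show that $\|f_n\|$ grows at most exponentially. Otherwise $\|f_n\|/\|f_{n-1}\|\to\infty$, by log-convexity. Choose points where $|f_{2i}|\ge\frac12\|f_{2i}\|$. Infinitely many lie in one part, which is then good. By (7.2), one root of $\Pi_{\bar Y_i}$ is asymptotic to $\bar Y_i/\kappa$ and the others are $o(|Y_i|)$. So no exponent exceeds $1$.

If another root $\bar X_{i-l}$ were unbounded, then $Y_i$ would be a root of $\Pi_{X_{i-l}}$ of exponent greater than $1$. So the other roots are bounded, and this contradicts Lemma 6.2.

Now let $e$ be the characteristic function of a good part, and put $N_i:=\max(\|eX_i\|,\|eY_i\|)$. By log-convexity, consecutive $N_i$ are comparable. Suppose that $N_i=\|eX_i\|$ for infinitely many $i$; the other case is symmetric. With $L:=\max I$, iterating Lemma 4.1(a) gives
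$$\|eX_i\|^{4^L}\le\Big\|e\prod_{|l|\le L}X_{i+l}^{\binom{2L}{L+l}}\Big\|.$$
Hence there are points where all $|X_{i+l}|$, $|l|\le L$, are comparable to $N_i$.

At these points the roots $Y_{i+l}$ of $\Pi_{X_i}$ are $O(N_i)$, so no exponent exceeds $1$. By Lemma 6.2, some $Y_{i+l}$ tends to infinity. The roots of $\Pi_{\bar Y_{i+l}}$ are all comparable to $N_i$, so every root has exponent at least $1$.

Thus each root is asymptotic to $\theta\lambda$ for some $\theta\ne0$, which we call its *slope*. Taking $l=0$ in both halves of (7.2) shows that some slope has modulus at least $1$.

**Step 5: every part is good.** Let $E'$ be a part, with characteristic function $e'$. If $X_i$ is unbounded on $E'$, then so is $Y_i$, by (7.1) and Step 4.

Suppose that $X_i$ is bounded on $E'$. Then $Y_i$ is not, since otherwise Lemma 4.1(a) would make $f_n$ bounded on both parts. By log-convexity, $\|e'Y_{i-1}\|\le\delta\|e'Y_i\|$ for large $i$, with $\delta<1$. By Lemma 5.3, the roots of $\Pi_{\bar Y_i}$ are among the $\bar X_m=Y_{-m}$ with $-i<m\le i$. Choosing points where $|Y_i|$ is nearly maximal, we find that all slopes have modulus at most $\delta$. This contradicts Step 4.

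**Step 6: conclusion.** If $M=1$, the only root is $\theta\lambda+O(1)$, and (7.2) shows that $Y_i-\theta X_i$ is bounded. So let $M\ge2$, and fix a part with characteristic function $e$.

The sum of the roots of $\Pi_\lambda$ is $a\lambda+O(1)$. Put $h:=e\big(\sum_{l\in I}Y_l-aX_0\big)$. Then $\tau^ih$ is bounded for $i\in\mathbb Z$. Where $|X_i|>R$ this follows from (7.2). Where $|X_i|\le R$, the $Y_{i+l}$ are bounded by (7.2) and Step 4. So $h$ and $\bar h$ are constant on the part, by Lemma 4.1(b). It follows that $eX_0$ and $eY_0$ are annihilated by the nonzero Laurent polynomial
$$(\tau-1)\Big(\sum_{l,l'\in I}\tau^{l-l'}-|a|^2\Big).$$
They therefore generate a finite-dimensional $\tau$-invariant space.

Let $c$ be an eigenvalue of largest modulus on this space, with eigenvector $W$. Then $|c|>1$. If $W'$ is a generalized eigenvector for an eigenvalue of modulus $|c|$, the $\tau$-orbit of $W'\overline W$ grows at most polynomially. By Lemma 4.1(b), $|W|$ is constant on the part and $W'$ is a multiple of $W$. Hence, uniformly on the part,
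$$X_i=c^iW(\xi+o(1)),\qquad Y_i=c^iW(\eta+o(1)),$$
with constants $(\xi,\eta)\ne(0,0)$. By (7.2) and Step 4, both constants are nonzero, and the slopes are the numbers $c^l\eta/\xi$ with $l\in I$.

So the slopes are distinct, and $\theta:=\eta/\xi$ is the one of least modulus. In particular, $\theta$ does not depend on the part. The root with slope $\theta$ is unramified at infinity, so it equals $\theta\lambda+O(1)$. Therefore $Y_i-\theta X_i$ is bounded on $\mathbb T$.

In both cases Lemma 4.2 shows that $f$ is elliptic. This contradiction completes the proof of Theorem 1.2. ∎

## 8. Concluding remarks

We close with three questions that the proof leaves open.

**1. Other co-analytic parts.** The relation $\varphi-\kappa\bar\varphi\in H^\infty$, with $\kappa$ constant, makes the $x_n$ and $y_n$ linear in a single chain. We used this throughout. Our argument therefore does not settle the following companion question, which also goes back to [Co3].

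**Problem 8.1.** If $g\in H^\infty$ and $T_{\psi_\alpha+\bar g}$ is subnormal, must $g$ be an affine function of $\psi_\alpha$?

**2. Finite orders of hyponormality.** The number of nodes in Sections 5 and 6 grows with the level, so we used the Bram–Halmos conditions of all orders.

**Problem 8.2.** For fixed $k\ge2$, describe the $f\in H^\infty$ for which $T_{f+\kappa\bar f}$ is $k$-hyponormal for some $0<|\kappa|<1$.

**3. Matrix-valued symbols.** In view of [CHL], one may ask for a block version of Theorem 1.2.

**Problem 8.3.** For which $\Phi\in H^\infty_{M_n}$ is $T_{\Phi+\kappa\Phi^*}$ subnormal for some $0<\kappa<1$?
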